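\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\GF}{\operatorname{GF}}
\newcommand{\tr}{{\mathsf T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Neumaier graphs of every nexus and\\ every possible coherent rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using affine planes, we construct infinitely many strictly Neumaier graphs with nexus $e$ for each $e \geqslant 2$.
Using Hadamard matrices, we construct infinitely many Neumaier graphs with coherent rank $r$ for each $r \geqslant 7$.
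These results answer two questions of Greaves and Tan, and they complete the determination of the possible nexus values and the possible coherent ranks of strictly Neumaier graphs.
Our first construction also gives infinitely many Neumaier graphs of coherent rank $6$ whose support has cardinality $2$.
\end{abstract}

\section{Introduction}

A $k$-regular graph on $v$ vertices is $(v,k,\lambda)$-\textbf{edge-regular} if any two adjacent vertices have exactly $\lambda$ common neighbours.
A clique is $e$-\textbf{regular}, where $e>0$, if it contains exactly $e$ neighbours of every vertex outside it.
A \textbf{Neumaier graph} with \textbf{parameters} $(v,k,\lambda;e,s)$ is a non-complete $(v,k,\lambda)$-edge-regular graph that has an $e$-regular clique of order $s$, and $e$ is its \textbf{nexus}.
Such a graph is \textbf{strictly Neumaier} if it is not strongly regular.

Neumaier~\cite{Neumaier} asked in 1981 whether strictly Neumaier graphs exist, and Greaves and Koolen~\cite{GK1} gave the first infinite family in 2018.
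Their graphs have nexus $1$, as do those of the later constructions in~\cite{ACDKV,ACDKZ,EGKM,GK2}.
Much less is known for larger nexus.
Evans, Goryainov, and Panasenko~\cite{EGP} realised each power of $2$, and Evans, Goryainov, Ryabov, and Zhao~\cite{EGRZ} realised each power of $4$ by Cayley graphs.
Greaves and Tan~\cite[Theorem 3.9]{GT1} gave a criterion for a cyclotomic Cayley graph over a product of two finite fields to be a Neumaier graph.
They used it to find examples for each nexus up to $20$, and they asked whether every positive integer is the nexus of a strictly Neumaier graph~\cite[Question 4.18]{GT1}.
The question is raised again in~\cite{EGRZ}.
Their more recent family~\cite{GT2} has nexus $(q-1)^2/2$, where $q \geqslant 7$ is a prime power congruent to $3$ modulo $4$.

We answer this question in a strong form: \emph{for every $e \geqslant 1$, there are infinitely many strictly Neumaier graphs with nexus $e$} (see Theorem~\ref{thm:nexus}).
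As far as we know, infinitely many were not previously known for any fixed $e \geqslant 2$.
Our graphs consist of copies of a Latin square graph, joined along parallel classes of lines.
This way of joining affine planes comes from the constructions of strongly regular graphs due to Wallis~\cite{Wallis}, Fon-Der-Flaass~\cite{FDF}, and Muzychuk~\cite{Muzychuk}.

The \textit{coherent rank} of a graph, defined in Section~\ref{sec:cr}, measures how far the graph is from being strongly regular.
By a result of Abiad et al.~\cite{ADDK}, a strictly Neumaier graph has coherent rank at least $5$.
Greaves and Tan exhibited Neumaier graphs with coherent ranks $6$ and $7$ in~\cite{GT1} and with coherent rank $5$ in~\cite{GT2}, and they asked whether every integer $r \geqslant 6$ occurs~\cite[Question 4.17]{GT1}.
We show that \emph{for every $r \geqslant 7$, there are infinitely many Neumaier graphs with coherent rank $r$} (see Theorem~\ref{thm:rank}).
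Hence, the coherent ranks of Neumaier graphs are precisely $3$ and the integers $r \geqslant 5$.
The proof generalises and iterates a construction from~\cite{EGRZ}.

Neumaier graphs of coherent rank $6$ fall into two types, according to whether their \textit{support} has cardinality $2$ or $3$.
Infinitely many of the second type are given in~\cite{GT1}, where it is conjectured that the cyclotomic construction gives infinitely many of the first.
We obtain infinitely many of the first type unconditionally, by a different construction (see Corollary~\ref{cor:paley}).

Section~\ref{sec:cr} collects what we need about the coherent closure.
In Section~\ref{sec:nexus}, we introduce our first family and realise every nexus.
In Section~\ref{sec:rank6}, we find members of this family that have coherent rank $6$.
In Section~\ref{sec:beyond}, we realise all larger coherent ranks, and we end with some open questions.

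\section{Coherent closure and coherent rank}
\label{sec:cr}

We write $I$, $J$, and $\mathbf 1$ for the identity matrix, the all-ones matrix, and the all-ones vector, adding the order as a subscript where this helps.
The symbols $\circ$ and $\otimes$ stand for the entrywise and Kronecker products, and $[n] := \{1,\dots,n\}$.

A \textbf{coherent algebra} is a complex vector space of square matrices that contains $I$ and $J$ and is closed under transposition, ordinary multiplication, and entrywise multiplication.
It has a unique basis of $\{0,1\}$-matrices with sum $J$.
These are its \textbf{relation matrices}, and their number is its \textbf{rank}.
A coherent algebra is \textbf{homogeneous} if $I$ is a relation matrix, in which case each of its members has constant row sums and constant column sums.
Expanding in the basis of relation matrices gives the following standard fact.

\begin{lemma}[Schur--Wielandt principle]
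\label{lem:SW}
Let $X$ belong to a coherent algebra $\mathcal A$ and let $c \in \mathbb C$.
Then $\mathcal A$ contains the $\{0,1\}$-matrix that marks the entries of $X$ equal to $c$.
\end{lemma}

Denote by $\mathcal W(X_1,\dots,X_j)$ the smallest coherent algebra that contains the matrices $X_1,\dots,X_j$.
For a graph $\Gamma$ with adjacency matrix $A$, the \textbf{coherent closure} of $\Gamma$ is $\mathcal W(\Gamma) := \mathcal W(A)$, and the rank of $\mathcal W(\Gamma)$ is the \textbf{coherent rank} of $\Gamma$.
Following~\cite{GT1}, the \textbf{support} of $\Gamma$ is the set of relation matrices of $\mathcal W(\Gamma)$ whose sum is $A$.

A Neumaier graph has coherent rank at least $3$, with equality if and only if it is strongly regular.
The next theorem summarises what is known for the next three values.

\begin{theorem}
\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(i)] No Neumaier graph has coherent rank $4$ \textup{(\cite{ADDK}; see \cite[Theorem 2.3]{GT1})}.
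\item[(ii)] Infinitely many Neumaier graphs have coherent rank $5$ \textup{\cite[Theorem 1.1]{GT2}}.
\item[(iii)] The support of a Neumaier graph of coherent rank $6$ has cardinality $2$ or $3$, and cardinality $3$ occurs infinitely often \textup{\cite[Proposition 2.8 and Theorem 2.10]{GT1}}.
\end{enumerate}
\end{theorem}

\section{A new family of Neumaier graphs from affine planes}
\label{sec:nexus}

\subsection{The general construction}

Fix integers $e,n \geqslant 2$ such that $q = 1+en$ is a prime power, and let $W = \GF(q)^2$.
A \textbf{direction} is a one-dimensional subspace of $W$, and a \textbf{line} is a coset of a direction.
Our construction has three ingredients:
\begin{itemize}
\item a subset $B \subset \GF(q)$ of cardinality $e$;
\item a set $\Phi$ of $n$ non-zero linear forms on $W$ with pairwise distinct kernels;
\item a set $\mathcal L$ of $e+1$ directions, none of which is the kernel of a member of $\Phi$.
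\end{itemize}
We call a direction \textbf{free} if it is neither in $\mathcal L$ nor one of these kernels.
The number of free directions is $(q+1)-(e+1)-n = (e-1)(n-1)$, which is positive.

For $t \in \GF(q)$ and $w \in W$, define
\[
d_B(t) := \left|\{(a,b) \in B \times B \;:\; a-b = t\}\right|
\quad \text{and} \quad
\Lambda(w) := \sum_{\phi \in \Phi} d_B(\phi(w)).
\]
Note that $d_B(-t) = d_B(t)$, $d_B(0) = e$, and
\begin{equation}
\label{eqn:sumd}
\sum_{t \ne 0} d_B(t) = e(e-1).
\end{equation}
We say that the triple $(B,\Phi,\mathcal L)$ is \textbf{balanced} if $\Lambda(w) = e-1$ for every vector $w$ that spans a direction in $\mathcal L$.

\begin{definition}
For each $i \in \{0,\dots,n\}$, label the members of $\Phi$ arbitrarily as $\phi_{ij}$, where $j \in \{0,\dots,n\} \setminus \{i\}$.
The graph $\Gamma(B,\Phi,\mathcal L)$ has vertex set $\{0,\dots,n\} \times W$, and its edges are as follows:
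\begin{itemize}
\item $(i,u)$ is adjacent to $(i,w)$ when $u-w$ spans a direction in $\mathcal L$;
\item for $i<j$, $(i,u)$ is adjacent to $(j,w)$ when $\phi_{ij}(u)-\phi_{ji}(w) \in B$.
\end{itemize}
The set $W_i := \{i\} \times W$ is called a \textbf{fibre}.
\end{definition}

Our results hold for every choice of the labelling.
Observe that the neighbours in $W_i$ of a vertex of another fibre $W_j$ form $e$ parallel lines with direction $\ker \phi_{ij}$.
In particular, the graph is regular of degree $(e+1)(q-1)+neq = (q-1)(q+e+1)$.

\begin{lemma}
\label{lem:count}
The number of common neighbours of distinct vertices $(i,u)$ and $(j,w)$ of $\Gamma(B,\Phi,\mathcal L)$ is given by the following table.
\[
\begin{array}{c|c|c}
 & \text{adjacent} & \text{non-adjacent} \\
\hline
i = j & q-2+e(e-1)+q\Lambda(u-w) & e(e+1)+q\Lambda(u-w) \\
i \ne j & eq+e(e-1)-2 & e(e+1)+qe
\end{array}
\]
\end{lemma}
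\begin{proof}
We repeatedly use the fact that two non-parallel lines meet in exactly one point.

Suppose that $i=j$.
If the two vertices are adjacent, then their common neighbours in $W_i$ are the $q-2$ other points of the line that joins them, together with one point for each ordered pair of distinct directions among the remaining $e$ members of $\mathcal L$.
If they are non-adjacent, then each ordered pair of distinct directions in $\mathcal L$ gives one common neighbour in $W_i$.
For $h \ne i$, a common neighbour $(h,z)$ has $d_B(\phi_{ih}(u-w))$ possible values of $\phi_{hi}(z)$, and each value is taken $q$ times.
Summing over $h$ gives $q\Lambda(u-w)$.

Now suppose that $i \ne j$.
In a third fibre $W_h$, the two neighbourhoods consist of $e$ lines with direction $\ker \phi_{hi}$ and $e$ lines with the different direction $\ker \phi_{hj}$.
These $n-1$ fibres therefore contribute $(n-1)e^2 = eq-e-e^2$ common neighbours.
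Next, consider the lines of $W_i$ with direction $\ker \phi_{ij}$.
The vertex $(i,u)$ has no neighbour on the line that contains it, and it has $e+1$ neighbours on each of the others.
Hence, $W_i$ contributes $(e-1)(e+1)$ common neighbours if the two vertices are adjacent and $e(e+1)$ otherwise.
The same holds for $W_j$, and adding these contributions gives the second row.
\end{proof}

\begin{theorem}
\label{thm:main}
The graph $\Gamma(B,\Phi,\mathcal L)$ is a Neumaier graph if and only if $(B,\Phi,\mathcal L)$ is balanced.
In that case, it is a strictly Neumaier graph with parameters
\begin{equation}
\label{eqn:params}
\left( \frac{q^2(q+e-1)}{e},\; (q-1)(q+e+1),\; eq+e(e-1)-2;\; e,\; q \right).
\end{equation}
\end{theorem}
\begin{proof}
Let $C$ be a line of $W_i$ whose direction belongs to $\mathcal L$.
Then $C$ is a clique of order $q$.
A vertex of $W_i \setminus C$ has one neighbour in $C$ for each of the other $e$ directions in $\mathcal L$.
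The neighbours in $W_i$ of a vertex of another fibre form $e$ parallel lines, each of which meets $C$ once.
Thus, $C$ is $e$-regular.
By Lemma~\ref{lem:count}, the graph is edge-regular if and only if the triple is balanced, and it then has the stated parameters.

Let $\ell$ be a free direction.
Each $\phi \in \Phi$ maps $\ell$ bijectively onto $\GF(q)$, so \eqref{eqn:sumd} gives
\[
\sum_{w \in \ell \setminus \{0\}} \Lambda(w) = ne(e-1) = (q-1)(e-1).
\]
Hence, $\Lambda(w) < e$ for some non-zero $w \in \ell$.
By Lemma~\ref{lem:count}, the non-adjacent vertices $(0,0)$ and $(0,w)$ have fewer common neighbours than two non-adjacent vertices in different fibres.
Therefore, the graph is not strongly regular.
\end{proof}

\subsection{Balanced triples}

Let $U$ be the subgroup of $\GF(q)^*$ of order $e$.
It is classical that the cosets of $U$ form a difference family (see~\cite{WilsonCyc}).
Indeed, $d_U$ is constant on each coset of $U$, so \eqref{eqn:sumd} implies that
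\begin{equation}
\label{eqn:family}
\sum_{a \in R} d_U(a) = e-1 \quad \text{for every transversal $R$ of $U$ in $\GF(q)^*$.}
\end{equation}
To obtain a balanced triple, we need to apply this identity in $e+1$ directions at once, using forms with distinct kernels.

\begin{lemma}
\label{lem:balanced}
Suppose that a map $g \colon \GF(q)^* \to \GF(q)^*$ and a subset $T \subset \GF(q)$ of cardinality $e+1$ satisfy the following conditions.
\begin{enumerate}
\item[(G1)] $g(ua) = ug(a)$ for all $u \in U$ and $a \in \GF(q)^*$;
\item[(G2)] if $a/g(a) = b/g(b)$, then $aU = bU$;
\item[(G3)] for each $\tau \in T$, the map $a \mapsto a+\tau g(a)$ is a permutation of $\GF(q)^*$.
\end{enumerate}
Then there is a balanced triple $(U,\Phi,\mathcal L)$.
\end{lemma}
\begin{proof}
Let $R$ be a transversal of $U$ in $\GF(q)^*$.
Let $\Phi$ consist of the forms $\phi_a(w_1,w_2) := aw_1+g(a)w_2$ with $a \in R$.
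By (G2), their kernels are pairwise distinct.
Let $\mathcal L$ consist of the directions spanned by $(1,\tau)$ with $\tau \in T$.
If $w = (t,t\tau)$ with $t \ne 0$ and $\tau \in T$, then $\phi_a(w) = t(a+\tau g(a))$.
By (G1) and (G3), these values run through a transversal of $U$ in $\GF(q)^*$ as $a$ runs through $R$.
Thus, $w$ lies in none of the kernels, and $\Lambda(w) = e-1$ by \eqref{eqn:family}.
\end{proof}

We now write down suitable maps.
For $e \geqslant 3$, the idea is to partition the non-zero elements of a cubic extension into affine lines and punctured affine lines, on each of which $a \mapsto a+\tau g(a)$ acts as a translation or a dilation.

\begin{lemma}
\label{lem:maps}
A map $g$ and a set $T$ as in Lemma~\ref{lem:balanced} exist in each of the following cases:
\begin{enumerate}
\item[(i)] $e=2$ and $q = 3^j$, where $j \geqslant 2$;
\item[(ii)] $e \geqslant 3$ and $q = p^3$, where $p$ is a prime with $p \equiv 1 \pmod{3e}$.
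\end{enumerate}
\end{lemma}
\begin{proof}
(i) Here $U = \{\pm 1\}$, and $g(a) := a^3$ satisfies (G1) and (G2).
The map $a \mapsto a+\tau a^3$ is additive, and its kernel is trivial unless $-\tau$ is a non-zero square.
This leaves $(q+1)/2 \geqslant 3$ values of $\tau$ from which to choose $T$.

(ii) Here $U \subset \GF(p)$.
Let $\omega$ be a primitive element of $\GF(p)$.
Since $\omega$ is not a cube in $\GF(p)$, we have $\GF(q) = \GF(p)(\xi)$ with $\xi^3 = \omega$.
The number of elements of $\GF(p)$ that are not non-zero $e$th powers in $\GF(p)$ is $1+(p-1)(e-1)/e \geqslant 3e-2$.
Let $T$ consist of $e+1$ of them.

Consider coordinates with respect to the basis $1,\xi,\xi^2$.
A non-zero element with at least one zero coordinate can be written uniquely as $\xi^i(x\xi+y)$, where $i \in \{0,1,2\}$, $x \in \GF(p)^*$, and $y \in \GF(p)$.
Every other non-zero element has the form $x\xi^2+y\xi+z$ with $x,y,z \in \GF(p)^*$.
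For elements of these two kinds, respectively, define
\[
g\left(\xi^i(x\xi+y)\right) := \omega^i x^{e+1}\xi^i
\quad \text{and} \quad
g\left(x\xi^2+y\xi+z\right) := -x^e z.
\]
Condition (G1) holds since $u^e = 1$ for $u \in U$.

Let $\tau \in T$.
On elements of the first kind, the map $a \mapsto a+\tau g(a)$ fixes $i$ and $x$ and replaces $y$ by $y+\tau\omega^i x^{e+1}$.
On elements of the second kind, it fixes $x$ and $y$ and multiplies $z$ by $1-\tau x^e$, which is non-zero by the choice of $T$.
This proves (G3).

For elements $a$ of the two kinds, $a/g(a)$ is equal to
\[
\omega^{-i}x^{-e}\left(\xi+\frac{y}{x}\right)
\quad \text{and} \quad
-x^{-e}\left(\frac{x}{z}\,\xi^2+\frac{y}{z}\,\xi+1\right),
\]
respectively.
The coefficient of $\xi^2$ vanishes only in the first case, so $a/g(a)$ determines the kind of $a$.
In the first case, the coefficient of $\xi$ determines both $i$ and $x^e$, because $e \geqslant 3$, and we then recover $y/x$.
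In the second case, the constant term determines $x^e$, and we then recover $x/z$ and $y/z$.
In both cases $aU$ is determined, which proves (G2).
\end{proof}

\subsection{Neumaier graphs of each nexus}

\begin{theorem}
\label{thm:nexus}
For each integer $e \geqslant 1$, there are infinitely many strictly Neumaier graphs with nexus $e$.
More precisely, for $e \geqslant 2$, there is one with parameters \eqref{eqn:params} for each $q$ listed in Lemma~\ref{lem:maps}.
\end{theorem}
\begin{proof}
The case $e=1$ is due to Greaves and Koolen~\cite{GK1}.
For $e \geqslant 2$, each $q$ in Lemma~\ref{lem:maps} has the form $1+en$ with $n \geqslant 2$, so we can apply Lemma~\ref{lem:balanced} and Theorem~\ref{thm:main}.
There are infinitely many such $q$, by Dirichlet's theorem when $e \geqslant 3$, and different values of $q$ give graphs of different orders.
\end{proof}

\begin{example}
Taking $e=2$ and $q=9$ gives a strictly Neumaier graph with parameters $(405,96,18;2,9)$.
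\end{example}

\section{An infinite family with coherent rank 6}
\label{sec:rank6}

We keep the notation of Section~\ref{sec:nexus}.
The set $B$ is a \textbf{difference set} if $d_B$ is constant on $\GF(q)^*$.
In this case, no care is needed in choosing $\Phi$ and $\mathcal L$.

\begin{theorem}
\label{thm:rank6}
Let $e,n \geqslant 2$, let $q = 1+en$ be a prime power, and let $B \subset \GF(q)$ be a difference set of cardinality $e$.
Then, for every choice of $\Phi$ and $\mathcal L$, the graph $\Gamma = \Gamma(B,\Phi,\mathcal L)$ is a Neumaier graph of coherent rank $6$ whose support has cardinality $2$.
\end{theorem}
\begin{proof}
By \eqref{eqn:sumd}, the value of $d_B$ on $\GF(q)^*$ is $\mu = (e-1)/n > 0$.
Thus, for $w \ne 0$,
\begin{equation}
\label{eqn:Lambda}
\Lambda(w) = \begin{cases}
e+(n-1)\mu, & \text{if $\phi(w) = 0$ for some $\phi \in \Phi$;} \\
e-1, & \text{otherwise.}
\end{cases}
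\end{equation}
By Theorem~\ref{thm:main}, $\Gamma$ is a Neumaier graph.

Let $\mathsf A_0 = I$.
Let $\mathsf A_1$, $\mathsf A_2$, and $\mathsf A_3$ be the $\{0,1\}$-matrices of the pairs of vertices in a common fibre whose difference spans a member of $\mathcal L$, the kernel of a member of $\Phi$, and a free direction, respectively.
Let $\mathsf A_4$ and $\mathsf A_5$ be the $\{0,1\}$-matrices of the adjacent and the non-adjacent pairs in different fibres.
These six matrices are symmetric and non-zero, they have constant row sums, and their sum is $J$.
The adjacency matrix of $\Gamma$ is $A = \mathsf A_1+\mathsf A_4$.

First, we show that their span $\mathcal A$ is a coherent algebra.
Since $\mathsf A_5 = J-\mathsf A_0-\dots-\mathsf A_4$, it suffices to check that $\mathsf A_a\mathsf A_b \in \mathcal A$ for $a \leqslant b \leqslant 4$.
For a direction $\ell$, let $R_\ell$ be the $\{0,1\}$-matrix of the relation $u-w \in \ell$ on $W$.
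Then $R_\ell^2 = qR_\ell$ and $R_\ell R_{\ell'} = J$ for $\ell \ne \ell'$, which deals with $b \leqslant 3$.
For $i \ne j$, let $M_{ij}$ be the $W_i \times W_j$ block of $\mathsf A_4$.
Then $R_\ell M_{ij}$ is equal to $qM_{ij}$ if $\ell = \ker\phi_{ij}$ and to $eJ$ otherwise.
Hence, $\mathsf A_a\mathsf A_4 \in \langle \mathsf A_4,\mathsf A_5\rangle$ for $a \leqslant 3$.
Lastly, by the proof of Lemma~\ref{lem:count}, the off-diagonal blocks of $\mathsf A_4^2$ are equal to $(n-1)e^2J$ and its diagonal blocks have $(u,w)$-entry $q\Lambda(u-w)$.
Thus, $\mathsf A_4^2 \in \mathcal A$ by \eqref{eqn:Lambda}.

It remains to show that $\mathcal A \subseteq \mathcal W(\Gamma)$.
By Lemma~\ref{lem:count} and \eqref{eqn:Lambda}, the entries of $A^2-e(e+1)J$ on $\mathsf A_2$, $\mathsf A_3$, and $\mathsf A_5$ are $q(e+(n-1)\mu)$, $q(e-1)$, and $qe$.
These are distinct, so Lemma~\ref{lem:SW} gives $\mathsf A_2,\mathsf A_3,\mathsf A_5 \in \mathcal W(\Gamma)$.
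Since $A \circ \mathsf A_2^2 = n(n-1)\mathsf A_1$, we also have $\mathsf A_1,\mathsf A_4 \in \mathcal W(\Gamma)$.
\end{proof}

When $q \equiv 3 \pmod 4$, the non-zero squares in $\GF(q)$ form a difference set~\cite{Paley}.
Taking $n=2$ gives the following family.

\begin{corollary}
\label{cor:paley}
For each prime power $q \geqslant 7$ with $q \equiv 3 \pmod 4$, there is a Neumaier graph with parameters
\[
\left(3q^2,\; \frac{(q-1)(3q+1)}{2},\; \frac{3(q-1)^2}{4}-2;\; \frac{q-1}{2},\; q\right)
\]
that has coherent rank $6$ and support of cardinality $2$.
\end{corollary}

The smallest of these graphs has parameters $(147,66,25;3,7)$.

\section{Coherent rank 7 and beyond}
\label{sec:beyond}

In this section, we describe an operation that increases the coherent rank by exactly $4$.
We then apply it repeatedly to four starting configurations, which have ranks $3$, $4$, $5$, and $6$.

\subsection{Admissible pairs}

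Let $s,m \geqslant 2$ be integers and let $V$ be a set of cardinality $s^2$.
Let $H$ be a symmetric $\{\pm1\}$-matrix indexed by $V$, with all diagonal entries equal to $1$ and all row sums equal to $s$.
Let $N$ be a $\{0,1\}$-matrix such that $I+N$ is the matrix of an equivalence relation on $V$ whose classes have cardinality $m$.
Thus,
\begin{equation}
\label{eqn:N2}
N^2 = (m-1)I+(m-2)N.
\end{equation}
The \textbf{defect} of $H$ is $D := s^{-2}H^2-I$.
Its entries lie in $[-1,1]$, and it vanishes if and only if $H$ is a Hadamard matrix.

\begin{definition}
The pair $(H,N)$ is \textbf{admissible} if
\begin{enumerate}
\item[(H1)] $D_{xy} = 0$ whenever $H_{xy} = 1$;
\item[(H2)] $J_s$ is a principal submatrix of $H$;
\item[(H3)] $H \circ N = -N$;
\item[(H4)] $\mathcal W(H,N)$ is homogeneous and $N$ is one of its relation matrices;
\item[(H5)] the constant value $\delta$ of $D$ on $N$ satisfies $|D_{xy}| \leqslant |\delta|$ for all $x,y \in V$.
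\end{enumerate}
The \textbf{rank} of the pair is the rank of $\mathcal W(H,N)$.
We denote by $\Gamma(H)$ the graph with adjacency matrix $(H+J)/2-I$.
\end{definition}

\begin{lemma}
\label{lem:HNeumaier}
If $(H,N)$ is admissible, then $\Gamma(H)$ is a Neumaier graph with parameters
\begin{equation}
\label{eqn:params2}
\left(s^2,\; \frac{s^2+s}{2}-1,\; \frac{s^2+2s}{4}-2;\; \frac s2,\; s\right).
\end{equation}
\end{lemma}
\begin{proof}
The adjacency matrix $A$ has row sums $(s^2+s)/2-1$ and satisfies $4(A+I)^2 = H^2+(s^2+2s)J$.
By (H1), the graph is edge-regular with the stated parameters, and by (H3) it is not complete.
Let $\chi$ be the characteristic vector of a clique given by (H2).
By (H1), we have $\|H\chi\|^2 = \chi^\tr H^2\chi = s^3$.
The $s$ entries of $H\chi$ on the clique are equal to $s$, so all other entries vanish.
Hence, the clique is $(s/2)$-regular.
\end{proof}

\begin{lemma}
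\label{lem:bases}
For each $\rho \in \{3,4,5,6\}$, there is an admissible pair of rank $\rho$ with $D=0$ and with the following values of $m$ and $s^2/m$.
\[
\begin{array}{c|cccc}
\rho & 3 & 4 & 5 & 6 \\
\hline
m & 2 & 4 & 4 & 2 \\
s^2/m & 2 & 4 & 9 & 8
\end{array}
\]
\end{lemma}
\begin{proof}
In each case $H$ will be a Hadamard matrix, so that (H1) and (H5) are automatic.
Let $N_0 = I_2 \otimes (J_2-I_2)$.
For $\rho=3$, take $H = J_4-2N_0$ and $N=N_0$.
Then $\Gamma(H)$ is a $4$-cycle and $\mathcal W(H,N) = \langle I_4,N_0,J_4\rangle$.

For $\rho \in \{4,6\}$, take $H = (J_4-2I_4) \otimes (J_4-2I_4)$.
The indices $(i,i)$ give (H2).
With $N = I_4 \otimes (J_4-I_4)$, we have $\mathcal W(H,N) = \langle I_4,J_4\rangle \otimes \langle I_4,J_4\rangle$, which has rank $4$.
With $N = I_4 \otimes N_0$, we have $\mathcal W(H,N) = \langle I_4,J_4\rangle \otimes \langle I_4,N_0,J_4\rangle$.
Indeed, the six relations of this algebra are distinguished by the entries of $I$, $N$, $H$, and $H(I+N) = 2(J_4-2I_4) \otimes (J_4-I_4-N_0)$.

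For $\rho=5$, we use a scheme of the kind introduced by Holzmann, Kharaghani, and Suda~\cite{HKS}.
Choose three parallel classes in the affine plane of order $3$.
For each of their nine lines, take the four functions on the plane that vanish off the line and take values $\pm1$ on it, the product of these three values being $1$ for lines of the first class and $-1$ for the other lines.
Let $V \subset \mathbb R^9$ be the resulting set of $36$ vectors and let $G$ be its Gram matrix.
Let $E$ and $F$ be the $\{0,1\}$-matrices of the equivalence relations ``same line'' and ``same parallel class'' on $V$.
The four vectors on a line have sum zero and pairwise inner product $-1$, and $\sum_{f \in V} ff^\tr = 12I_9$.
Hence,
\[
G^2 = 12G, \quad GE = GF = GJ = 0, \quad E^2 = 4E, \quad EF = 4F, \quad F^2 = 12F.
\]
Set $H = 6I-3E+F-G$ and $N = E-I$.
Then $H$ is equal to $1$ on $I$ and on $F-E$, to $-1$ on $N$, and to $-G_{xy} = \pm1$ at each position $(x,y)$ of $J-F$.
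The identities above give $H^2 = 36I$ and $H\mathbf 1 = 6 \cdot \mathbf 1$.
They also show that $\langle I,E,F,G,J\rangle$ is closed under multiplication.
It is therefore a coherent algebra, with relation matrices $I$, $N$, $F-E$, and $(J-F) \circ (J \pm H)/2$.
It is equal to $\mathcal W(H,N)$ because $HE = 4F-6E$.
Finally, the three vectors that are identically $1$ on a line of the first class and the three that are identically $-1$ on a line of the second class give (H2).
\end{proof}

\subsection{Increasing the coherent rank by 4}

Let $(H,N)$ be admissible, let $n \geqslant 2$ be an integer, and let $\varepsilon \in \{1,-1/(m-1)\}$.
Set $P := I_n-J_n/n$.
An $(n,\varepsilon)$-\textbf{link} is a symmetric $\{0,\pm1\}$-matrix $Z$, indexed by $[n] \times V \times [n]$, such that
\[
Z \circ Z = (J_n-I_n) \otimes J \otimes J_n
\quad \text{and} \quad
Z^2 = s^2n^2\, I_n \otimes (I+\varepsilon N) \otimes P.
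\]
Given a link $Z$, define
\[
H' := I_n \otimes H \otimes J_n+Z
\quad \text{and} \quad
N' := I_n \otimes N \otimes I_n.
\]
Thus, $\Gamma(H')$ consists of $n$ copies of the $n$-clique extension of $\Gamma(H)$, joined according to $Z$.
The case $n=2$ and $\varepsilon=1$ is essentially Construction~2 of Evans, Goryainov, Ryabov, and Zhao~\cite{EGRZ}.
By taking $n$ larger and alternating the sign of $\varepsilon$, we can ensure that every step remains visible in the coherent closure.

\begin{proposition}
\label{pro:step}
Let $(H,N)$ be an admissible pair of rank $\rho$, and let $Z$ be an $(n,\varepsilon)$-link with $n > 2m$ and $\varepsilon\delta \leqslant 0$.
Then $(H',N')$ is admissible, with $s' = sn$ and $m'=m$, and its value $\delta'$ has the same sign as $\varepsilon$.
Furthermore, $\mathcal W(\Gamma(H')) = \mathcal W(H',N')$, and this algebra has rank $\rho+4$.
\end{proposition}
\begin{proof}
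For a matrix $X$ indexed by $V$, write $\widehat X := I_n \otimes X \otimes J_n$.
By \eqref{eqn:N2}, we have $N(I+\varepsilon N) = \theta(I+\varepsilon N)$, where $\theta = (m-1)\varepsilon$.
Since $Z$ is real and symmetric, it has the same column space as $Z^2$.
Hence, for every $X$,
\begin{equation}
\label{eqn:Z}
\widehat XZ = 0, \qquad (I_n \otimes I \otimes P)Z = Z, \qquad (I_n \otimes N \otimes P)Z = \theta Z.
\end{equation}
In particular, $Z\mathbf 1 = 0$.
It follows that $H'$ is a symmetric $\{\pm1\}$-matrix of order $(sn)^2$ with unit diagonal and row sums $sn$.
Conditions (H2) and (H3) are inherited from $(H,N)$.
By \eqref{eqn:Z}, we have $(H')^2 = (\widehat H)^2+Z^2$, so the defect of $H'$ is
\[
D' = \tfrac1n\widehat D+\varepsilon\, I_n \otimes N \otimes P.
\]
Both $D$ and $N$ vanish wherever $H$ is equal to $1$, which gives (H1).

Set $\gamma = (\delta-\varepsilon)/n$.
Then $D'$ is equal to $\delta' = \varepsilon+\gamma$ on $N'$ and to $\gamma$ on $\widehat N-N'$.
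By (H5), its other entries have absolute value at most $|\delta|/n$.
Since $\varepsilon\delta \leqslant 0$, we have $|\gamma| = (|\delta|+|\varepsilon|)/n$.
Using $|\delta| \leqslant 1 \leqslant (m-1)|\varepsilon|$ and $n>2m$, we obtain
\begin{equation}
\label{eqn:chain}
\frac{|\delta|}{n} < |\gamma| < \frac{|\varepsilon|}{2} < |\delta'|.
\end{equation}
This proves (H5) and shows that $\delta'$ has the sign of $\varepsilon$.

Let $\mathcal A$ be the span of the matrices $\widehat X$ with $X \in \mathcal W(H,N)$, together with
\[
I_n \otimes I \otimes P, \qquad I_n \otimes N \otimes P, \qquad Z, \qquad J.
\]
Each of these matrices has constant row sums and constant column sums.
By \eqref{eqn:N2}, \eqref{eqn:Z}, and $J_nP=0$, the space $\mathcal A$ is closed under multiplication, and it is clearly closed under transposition.
By (H4), it has the following basis of non-zero $\{0,1\}$-matrices with sum $J$:
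\begin{itemize}
\item $\widehat X$, for each relation matrix $X \notin \{I,N\}$ of $\mathcal W(H,N)$;
\item $I_n \otimes X \otimes I_n$ and $I_n \otimes X \otimes (J_n-I_n)$, for each $X \in \{I,N\}$;
\item $(Z \circ Z+Z)/2$ and $(Z \circ Z-Z)/2$.
\end{itemize}
Thus, $\mathcal A$ is a homogeneous coherent algebra of rank $\rho+4$ that contains $H'$ and has $N'$ as a relation matrix.

To finish the proof, it suffices to show that $\mathcal W := \mathcal W(\Gamma(H'))$ contains $\mathcal A$.
We have $D' \in \mathcal W$.
By \eqref{eqn:chain} and Lemma~\ref{lem:SW}, both $N'$ and $\widehat N-N'$ belong to $\mathcal W$.
Squaring $\widehat N$ and using \eqref{eqn:N2} gives $\widehat I \in \mathcal W$.
By \eqref{eqn:Z}, we have $\widehat IH' = n\widehat H$.
Hence, $\mathcal W$ contains $\widehat H$, $Z = H'-\widehat H$, and $\widehat J = \widehat H \circ \widehat H$.
The set $\{X \;:\; \widehat X \in \mathcal W\}$ is therefore a coherent algebra that contains $H$ and $N$, so it contains $\mathcal W(H,N)$.
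Lastly, $I_n \otimes I \otimes P$ is a linear combination of the identity and $\widehat I$, and $I_n \otimes N \otimes P = N'-\widehat N/n$.
\end{proof}

\subsection{Existence of links}

We build links from the rank-one matrices associated with a Hadamard matrix, a device due to Kharaghani~\cite{Kharaghani} that also underlies the graphs in~\cite{GT2}.
If a Hadamard matrix of order $n$ exists, then there are $\{\pm1\}$-vectors $h_1,\dots,h_{n-1}$ of length $n$ that are orthogonal to each other and to $\mathbf 1$.
They satisfy
\begin{equation}
\label{eqn:aux}
\sum_{c=1}^{n-1} h_ch_c^\tr = nI_n-J_n = nP.
\end{equation}

\begin{lemma}
\label{lem:links}
Let $(H,N)$ be admissible with $m \in \{2,4\}$, let $t = s^2/m$, and let $n \geqslant 2$ be the order of a Hadamard matrix.
Then an $(n,\varepsilon)$-link exists in each of the following cases:
\begin{enumerate}
\item[(i)] $\varepsilon = 1$ and $t$ is the order of a Hadamard matrix;
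\item[(ii)] $\varepsilon = -1/(m-1)$ and $t/(m-1)$ is the order of a Hadamard matrix;
\item[(iii)] $\varepsilon = 1$, $t=9$, and $n$ is a sufficiently large power of $16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order $V$ so that $I+N = I_t \otimes J_m$.
In cases (i) and (ii), let $K$ be a Hadamard matrix of order $t$ or $t/(m-1)$, respectively, and define
\[
M := K \otimes J_m
\quad \text{or} \quad
M := \sum_{i=1}^{m-1} K \otimes Q^i \otimes g_ig_i^\tr.
\]
Here $Q$ is the permutation matrix of a cycle on $m-1$ points, and $g_1,\dots,g_{m-1}$ are vectors as in \eqref{eqn:aux} for the order $m$.
In both cases, $M$ is a $\{\pm1\}$-matrix with
\[
MM^\tr = M^\tr M = s^2(I+\varepsilon N).
\]
Since $n$ is even, the complete graph on $[n]$ has a proper edge-colouring $c$ with colours $1,\dots,n-1$.
For $a<b$ in $[n]$, let the $(a,b)$-block of $Z$ be $M \otimes h_{c(a,b)}h_{c(a,b)}^\tr$ and let the $(b,a)$-block be its transpose.
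Let the diagonal blocks be zero.
The off-diagonal blocks of $Z^2$ vanish because the colouring is proper.
By \eqref{eqn:aux}, each diagonal block of $Z^2$ is $s^2(I+\varepsilon N) \otimes n^2P$, as required.

For (iii), we use Wilson's theorem~\cite{WilsonPBD}: for fixed $\kappa$, a $2$-$(u,\kappa,1)$ design exists for every sufficiently large $u$ such that $\kappa-1$ divides $u-1$ and $\kappa(\kappa-1)$ divides $u(u-1)$.
Since $n$ is even and $n \equiv 1 \pmod 5$, this applies to $\kappa=10$ and $u = 9n+1$.
Delete a point of such a design.
The blocks that contained it now partition the remaining points into $n$ groups of size $9$, and we no longer regard these as blocks.
Two points in different groups lie in a unique block, and each point $x$ lies in $n-1$ blocks.
Assign the vectors $h_1,\dots,h_{n-1}$ bijectively to the blocks $\beta$ through $x$, and write $h_{x,\beta}$ for the vector assigned to $\beta$.
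For each block $\beta$, let $C_\beta$ be a copy of Paley's conference matrix of order $10$~\cite{Paley}, indexed by $\beta$.
It is symmetric, its diagonal is zero, its other entries are $\pm1$, and $C_\beta^2 = 9I$.

Identify the points with $[n] \times [t]$ so that the groups are the sets $\{a\} \times [t]$.
For points $x$ and $y$, define the $(x,y)$-block of $Z$ to be zero if $x$ and $y$ lie in the same group, and to be
\[
Z_{xy} := [C_\beta]_{xy}\, J_m \otimes h_{x,\beta}h_{y,\beta}^\tr
\]
if they are distinct points of the block $\beta$.
The product $Z_{xz}Z_{zy}$ vanishes unless $x$, $y$, and $z$ lie in a common block.
Hence, the $(x,y)$-block of $Z^2$ is
\[
mn \sum_{\beta \ni x,y} [C_\beta^2]_{xy}\, J_m \otimes h_{x,\beta}h_{y,\beta}^\tr.
\]
This is zero if $x \ne y$.
If $x=y$, then by \eqref{eqn:aux} it is $9mn^2J_m \otimes P = s^2n^2J_m \otimes P$, as required.
\end{proof}

\subsection{Neumaier graphs of each coherent rank}

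\begin{theorem}
\label{thm:rank}
For each integer $r \geqslant 7$, there are infinitely many $s$ for which there is a Neumaier graph with parameters \eqref{eqn:params2} and coherent rank $r$.
\end{theorem}
\begin{proof}
Write $r = \rho+4j$ with $\rho \in \{3,4,5,6\}$ and $j \geqslant 1$.
Starting from the pair of rank $\rho$ in Lemma~\ref{lem:bases}, we apply Proposition~\ref{pro:step} $j$ times.
We take $\varepsilon=1$ at the odd-numbered steps and $\varepsilon = -1/(m-1)$ at the even-numbered steps.
Initially $\delta=0$, and afterwards $\delta$ has the sign of the previous value of $\varepsilon$.
Thus, $\varepsilon\delta \leqslant 0$ at every step, and it remains to supply links with $n > 8 \geqslant 2m$.

Call an integer \emph{good} if it has the form $2^a3^b$ with $a \geqslant 2b \geqslant 0$.
Each good integer is the order of a Kronecker product of Hadamard matrices of orders $2$ and $12$.
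At the first step, use Lemma~\ref{lem:links}(i) with $n = 12^i$ if $\rho \ne 5$, and Lemma~\ref{lem:links}(iii) with $n = 16^i$ if $\rho=5$, where $i$ is sufficiently large.
At every later step, take $n=12$.
A step multiplies $t = s^2/m$ by $n^2$.
Hence, after each step, $t$ is good and divisible by $3$, so $t/(m-1)$ is also good.
Parts (i) and (ii) of Lemma~\ref{lem:links} therefore provide all the later links.

By Proposition~\ref{pro:step} and Lemma~\ref{lem:HNeumaier}, the final graph is a Neumaier graph with coherent rank $\rho+4j$.
Different values of $i$ give different values of $s$.
\end{proof}

The square grid graphs are strongly regular Neumaier graphs.
Together with Theorem~\ref{thm:known}, we thus obtain a complete answer.

\begin{corollary}
There is a Neumaier graph with coherent rank $r$ if and only if $r=3$ or $r \geqslant 5$.
For each such $r$, there are infinitely many.
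\end{corollary}

\subsection{Further questions}

\paragraph{Cayley graphs.}
Corollary~\ref{cor:paley} does not decide whether the cyclotomic construction of Greaves and Tan itself gives infinitely many graphs of coherent rank $6$, and we leave their arithmetic question~\cite[Question 4.5]{GT1} open.
Nor do we claim that the graphs in Theorem~\ref{thm:nexus} are Cayley graphs, so the following question from~\cite{EGRZ} also remains.

\begin{question}
Is every positive integer the nexus of a strictly Neumaier Cayley graph?
\end{question}

\paragraph{Prescribing both invariants.}
We have controlled the nexus and the coherent rank separately.
In Corollary~\ref{cor:paley} and Theorem~\ref{thm:rank}, the nexus grows with the order of the graph.

\begin{question}
For fixed $e \geqslant 2$, is there an infinite family of strictly Neumaier graphs with nexus $e$ and bounded coherent rank?
\end{question}

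\end{document}
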